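\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\def\done{\hspace*{\fill}\rule{1.8mm}{2.5mm}\medskip}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Arg}{Arg}

\title{A short solution of the retrial system\\ with two input streams and two orbit queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exponential server without waiting room receives two Poisson streams of jobs. The blocked jobs of each stream wait in their own orbit queue, which retries at a constant rate. Avrachenkov, Nain and Yechiali found the stability region of this system and its stationary generating function by solving a Riemann-Hilbert problem. We give a short, self-contained proof of both results. Stability follows from one explicit quadratic Lyapunov function. The generating function follows from a geometric tail bound, which makes analytic continuation unnecessary, and from a sign observation, which replaces the study of zeros and of the index.

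\medskip\noindent
{\bf Key-words:} Retrial queues, Constant retrial rate, Lyapunov function, Generating function
\end{abstract}

\section{Introduction}

Queues in which a blocked job tries again later have a large literature (see \cite{FT97}, and \cite{F86} for constant retrial rates). In this paper we return to a model of a carrier sensing multiple access channel due to Avrachenkov, Nain and Yechiali \cite{ANY}. Jobs of type $i=1,2$ arrive at rate $\lambda_i$ at a server of rate $\mu$, and those that are blocked join an orbit that retries at rate $\mu_i$. With $\lambda=\lambda_1+\lambda_2$, the main result of \cite{ANY} is that the system is stable if and only if
\begin{equation}\label{stab}
\frac{\lambda}{\mu}\left(1+\frac{\lambda_i}{\mu_i}\right)<1,\qquad i=1,2,
\end{equation}
and that its stationary generating function is then given by explicit contour integrals. We prove all of this in Propositions \ref{prop:nec}, \ref{prop:suf} and \ref{prop:main}.

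The proof in \cite{ANY} follows the method of Fayolle and Iasnogorodski \cite{FI79}. It uses the branch points of a kernel, analytic continuation of the unknown functions, five technical lemmas and the theory of the Riemann-Hilbert problem. Dimitriou \cite{D18} extended the boundary value approach to general service times. For the related model of coupled queues with independent inputs, Boxma and Ivanovs \cite{BI} use Wiener-Hopf factorization instead. A second proof of the criterion (\ref{stab}), valid for general service times, is given in \cite{AMN}. It applies the classification of random walks in the quarter plane from \cite{FMM} and goes through three cases of drifts.

The proof below needs only Foster's criterion, the argument principle and Cauchy's formula. It rests on three observations.
\begin{itemize}
\item[(a)] The drift of a suitable quadratic form is given by the same expression in the interior of the quarter plane and on its axes. Conditions (\ref{stab}) say exactly that its coefficients are negative.
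\item[(b)] A cut equation shows that one orbit has a geometric tail. The generating functions therefore already converge on the circle to which \cite{ANY} continues them.
\item[(c)] On that circle both coefficients of the functional equation have positive real part. This gives the argument of the unknown function directly.
\end{itemize}

Several ingredients come from earlier work. The functional equation, in an equivalent form, and the cut argument for necessity are from \cite{ANY}, and the choice of the circle goes back to \cite{FI79}. We derive again everything we use. Quadratic Lyapunov functions are classical for walks in the quarter plane \cite{F89,FMM}, and ours is of a type also used for reflected Brownian motion \cite{S17}. Observation (b) is a stationary counterpart of the comparison with saturated orbits in \cite{AMS}. We also show that a pole allowed for in \cite{ANY} never occurs, which can be read from the singularity analysis of Song, Liu and Zhao \cite[Section 4.2]{SLZ} as well.

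The paper is organized as follows. Section~2 defines the model and Section~3 derives the functional equation. The stability criterion is proved in Section~4 and the generating functions are computed in Section~5. Section~6 deduces the main performance measures. The Appendix checks that our formulas are those of \cite{ANY}.

\section{Model}

Let $Q_i$ be the number of jobs in orbit $i$, and let $L\in\{0,1\}$ be the number of jobs in service. Write $Q=(Q_1,Q_2)$ and let $e_1,e_2$ be the unit vectors. The process $(Q,L)$ is a Markov chain with the transitions
\[
\begin{array}{llll}
(Q,0)\to(Q,1) & \mbox{at rate } \lambda,\qquad & (Q,0)\to(Q-e_i,1) & \mbox{at rate } \mu_i\one_{\{Q_i>0\}},\\[2pt]
(Q,1)\to(Q,0) & \mbox{at rate } \mu, & (Q,1)\to(Q+e_i,1) & \mbox{at rate } \lambda_i .
\end{array}
\]
All parameters are positive, so the chain is irreducible, and its rates are bounded. The system is called \emph{stable} if the chain is positive recurrent. It then has a unique stationary distribution, which gives positive mass to every state. We set
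\[
\rho_i=\lambda_i/\mu,\qquad \rho=\lambda/\mu,\qquad \alpha=\lambda+\mu_1+\mu_2,\qquad
\hat\lambda_i=\alpha\lambda_i,\qquad \hat\mu_i=\mu\mu_i .
\]

\section{Balance equations and generating functions}

Suppose that the system is stable, and let $P_{mn}(\ell)=P(Q_1=m,Q_2=n,L=\ell)$ in steady state. Terms with a negative index are zero. The balance equations are
\begin{align}
\mu P_{mn}(1)&=\big(\lambda+\mu_1\one_{\{m>0\}}+\mu_2\one_{\{n>0\}}\big)P_{mn}(0),\label{bal0}\\
(\lambda+\mu)P_{mn}(1)&=\lambda P_{mn}(0)+\mu_1P_{m+1,n}(0)+\mu_2P_{m,n+1}(0)\nonumber\\
&\quad+\lambda_1P_{m-1,n}(1)+\lambda_2P_{m,n-1}(1).\label{bal1}
\end{align}
Equating the flows out of and into the set $\{Q_i\le m\}$ gives the cut equations
\begin{equation}\label{cut}
\lambda_iP(Q_i=m,L=1)=\mu_iP(Q_i=m+1,L=0),\qquad m\ge0 .
\end{equation}

Define
\[
H^{(\ell)}(x,y)=\sum_{m,n\ge0}P_{mn}(\ell)x^my^n,\qquad F(x)=H^{(0)}(x,0),\qquad G(y)=H^{(0)}(0,y),
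\]
and abbreviate
\[
u=\frac1x-1,\qquad v=\frac1y-1,\qquad K=\lambda_1(1-x)+\lambda_2(1-y).
\]
The following computation is valid at every point with $xy\ne0$ at which both double series converge absolutely. Multiply (\ref{bal0}), and then the difference of (\ref{bal1}) and (\ref{bal0}), by $x^my^n$ and sum. This gives
\begin{align}
\mu H^{(1)}&=\alpha H^{(0)}-\mu_2F-\mu_1G,\label{gf0}\\
KH^{(1)}&=\mu_1u\,(H^{(0)}-G)+\mu_2v\,(H^{(0)}-F).\label{gf1}
\end{align}
Multiplying (\ref{gf1}) by $\alpha$ and eliminating $\alpha H^{(0)}$ with (\ref{gf0}), we obtain
\begin{equation}\label{fe}
\Psi(x,y)\,H^{(1)}(x,y)=b(x,y)\,G(y)-a(x,y)\,F(x),
\end{equation}
where
\begin{equation}\label{ab}
a(x,y)=\mu_2\big[(\lambda+\mu_1)v-\mu_1u\big],\qquad b(x,y)=\mu_1\big[\mu_2v-(\lambda+\mu_2)u\big],
\end{equation}
and the kernel is $\Psi(x,y)=\alpha K-\hat\mu_1u-\hat\mu_2v=\psi_1(x)+\psi_2(y)$, with
\begin{equation}\label{psi}
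\psi_i(z)=\hat\lambda_i+\hat\mu_i-\hat\lambda_iz-\hat\mu_i/z=(z-1)(\hat\mu_i/z-\hat\lambda_i).
\end{equation}

\section{Stability conditions}

\begin{proposition}\label{prop:nec}
If the system is stable, then
\begin{equation}\label{marg}
P(L=1)=\rho,\qquad P(Q_i=0,L=0)=1-\rho\left(1+\frac{\lambda_i}{\mu_i}\right),\quad i=1,2,
\end{equation}
and conditions (\ref{stab}) hold.
\end{proposition}

\noindent{\bf Proof.}
Summing (\ref{cut}) over $m$ gives $\mu_iP(Q_i>0,L=0)=\lambda_iP(L=1)$. The sum of (\ref{bal0}) over all states therefore reads $\mu P(L=1)=\lambda P(L=0)+\lambda P(L=1)=\lambda$. These two identities give (\ref{marg}). Every state has positive mass, so (\ref{stab}) follows.
\done

Let $\Delta$ be the generator of the chain. Foster's criterion \cite{Foster}, applied to the uniformized chain, states that the system is stable if some function $V\ge0$ satisfies $\Delta V\le-1$ outside a finite set.

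\begin{proposition}\label{prop:suf}
If conditions (\ref{stab}) hold, then the system is stable.
\end{proposition}

\noindent{\bf Proof.}
Conditions (\ref{stab}) say that $\rho<1$ and that
\[
c_i:=\frac{\mu_i}{\rho_i}-\frac{\lambda}{1-\rho}>0,\qquad i=1,2 .
\]
Let $Z_i=Q_i+\rho_iL$, which is the expected size of orbit $i$ once the server is free, and let
\[
W(z)=\frac12\sum_i\frac{z_i^2}{\rho_i}+\frac{1}{2(1-\rho)}\Big(\sum_iz_i\Big)^2 .
\]
We have $W(z+\delta)-W(z)=\nabla W(z)\cdot\delta+W(\delta)$, and $Z$ has bounded jumps and rates. Hence there is a constant $M$ such that
\[
\Delta[W(Z)]\le\nabla W(Z)\cdot d+M,\qquad\mbox{where } d_i=\Delta Z_i .
\]

If $L=1$, then $d_i=\lambda_i-\mu\rho_i=0$.

If $L=0$, then $Z=Q$ and $d_i=\rho_is-\mu_i\one_{\{Q_i>0\}}$, where $s=\lambda+\sum_j\mu_j\one_{\{Q_j>0\}}$. Thus $\sum_id_i=\lambda-(1-\rho)s$. Since $Q_i\one_{\{Q_i>0\}}=Q_i$, we get
\[
\nabla W(Z)\cdot d=\sum_iQ_i\Big(s-\frac{\mu_i}{\rho_i}\Big)+\sum_iQ_i\Big(\frac{\lambda}{1-\rho}-s\Big)=-\sum_ic_iQ_i .
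\]

Now take $V=W(Z)+CL$ with $C=(M+1)/\mu$. Then
\begin{equation}\label{drift}
\Delta V\le-1\quad\mbox{if }L=1,\qquad\quad \Delta V\le M+C\alpha-\sum_ic_iQ_i\quad\mbox{if }L=0,
\end{equation}
and Foster's criterion applies.
\done

\begin{remark}
Neither proof uses that there are two orbits. With $N$ streams and $N$ orbits, and with $\lambda=\lambda_1+\dots+\lambda_N$, the system is stable if and only if (\ref{stab}) holds for $i=1,\dots,N$. Necessity for $N$ orbits is due to \cite{AMNS}.
\end{remark}

\section{Derivation of $H^{(0)}(x,0)$ and $H^{(0)}(0,y)$}

From now on (\ref{stab}) holds, so that the system is stable. Adding the two inequalities $\lambda(\lambda_i+\mu_i)<\mu\mu_i$ gives $\hat\lambda_1+\hat\lambda_2<\hat\mu_1+\hat\mu_2$. As in \cite{ANY}, we may therefore number the orbits so that $\hat\lambda_1<\hat\mu_1$. Put
\[
\gamma=\sqrt{\hat\mu_1/\hat\lambda_1}>1 .
\]

\subsection{Domain of convergence and roots of the kernel}

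\begin{lemma}\label{lem:tail}
The series $H^{(0)}$ and $H^{(1)}$ converge absolutely for $|x|<\gamma^2$, $|y|\le1$.
\end{lemma}

\noindent{\bf Proof.}
By (\ref{bal0}), $\mu P(Q_1=m,L=1)\le\alpha P(Q_1=m,L=0)$. Inserting this in (\ref{cut}) gives
\[
P(Q_1=m+1,L=0)\le\gamma^{-2}P(Q_1=m,L=0).
\]
Hence $P(Q_1=m)=O(\gamma^{-2m})$.
\done

In particular $F$ is analytic for $|x|<\gamma^2$, and (\ref{fe}) shows that
\begin{equation}\label{rel}
a(x,y)F(x)=b(x,y)G(y)\qquad\mbox{if }\ \Psi(x,y)=0,\quad 0<|x|<\gamma^2,\quad 0<|y|\le1 .
\end{equation}
We shall use two families of such points.

\begin{lemma}\label{lem:roots}
(i) For $|x|=\gamma$, the function $\Psi(x,\cdot)$ has exactly one zero $h(x)$ in $(0,1)$. It is continuous in $x$, and both $a(x,h(x))$ and $b(x,h(x))$ have positive real part.

(ii) For $|y|=1$, $y\ne1$, the function $\Psi(\cdot,y)$ has exactly one zero $k(y)$ with $0<|k(y)|<1$, and $b(k(y),y)\ne0$.
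\end{lemma}

\noindent{\bf Proof.}
(i) On this circle $\hat\mu_1/x=\hat\lambda_1\bar x$, so $\psi_1(x)=\hat\lambda_1|x-1|^2>0$. Hence
\[
-y\Psi(x,y)=\hat\lambda_2y^2-\tau y+\hat\mu_2,\qquad \tau=\hat\lambda_2+\hat\mu_2+\hat\lambda_1|x-1|^2 .
\]
This real quadratic is positive at $y=0$ and negative at $y=1$. Its only zero in $(0,1)$ is
\[
h(x)=\frac{\tau-\sqrt{\tau^2-4\hat\lambda_2\hat\mu_2}}{2\hat\lambda_2}.
\]
At $y=h(x)$ we have $|1/x|<1<1/y$, so $\Re u<0<v$. By (\ref{ab}), $\Re a>0$ and $\Re b>0$.

(ii) Here $\Re\psi_2(y)=(\hat\lambda_2+\hat\mu_2)(1-\Re y)>0$. By (\ref{psi}), $\Re\psi_1(x)\ge\psi_1(|x|)\ge0$ for $1\le|x|\le\gamma^2$. So the quadratic $x\mapsto x\Psi(x,y)$ has no zero in this annulus. The product of its two zeros is $\gamma^2$, so exactly one of them lies in the unit disc. At that zero,
\[
b/\mu_1=\lambda+\mu_2/y-(\lambda+\mu_2)/x\ne0,
\]
because the last term has modulus greater than $\lambda+\mu_2$.
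\done

\subsection{The generating functions}

Let $\Arg$ be the principal value of the argument. By Lemma \ref{lem:roots}(i), the function
\[
\theta(z)=\Arg b(z,h(z))-\Arg a(z,h(z))
\]
is continuous on the circle $|z|=\gamma$.

\begin{proposition}\label{prop:main}
For $|x|<\gamma$ and $|y|<1$,
\begin{align}
H^{(0)}(x,0)&=\left(1-\frac{\lambda}{\mu}\Big(1+\frac{\lambda_2}{\mu_2}\Big)\right)
\exp\left(\frac1\pi\int_{|z|=\gamma}\frac{(x-1)\,\theta(z)}{(z-x)(z-1)}\,dz\right),\label{solF}\\
H^{(0)}(0,y)&=\frac1{2\pi\ii}\int_{|t|=1}\frac{a(k(t),t)}{b(k(t),t)}\,\frac{H^{(0)}(k(t),0)}{t-y}\,dt .\label{solG}
\end{align}
These functions determine $H^{(1)}$ and $H^{(0)}$ for $|x|,|y|\le1$ through (\ref{fe}) and (\ref{gf0}).
\end{proposition}

\noindent{\bf Proof.}
For $|z|=\gamma$, relation (\ref{rel}) gives
\[
F(z)=\frac{b(z,h(z))}{a(z,h(z))}\,G(h(z)).
\]
The factor $G(h(z))$ is positive, since $G$ has positive coefficients and $0<h(z)<1$. So $F$ does not vanish on the circle, and $\theta$ is a continuous argument of $F$ on the whole circle. By the argument principle, $F$ has no zero in $|x|\le\gamma$. Hence $F=e^f$, where $f(x)=\sum_nf_nx^n$ is analytic in a slightly larger disc. On the circle, $\Im f-\theta$ is continuous with values in $2\pi\mathbb Z$, so we may choose $f$ with $\Im f=\theta$ there. That is,
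\[
2\ii\,\theta(z)=f(z)-\overline{f(z)}=f(z)-\sum_{n\ge0}\bar f_n\gamma^{2n}z^{-n},\qquad |z|=\gamma .
\]
For $|x|<\gamma$ and $n\ge1$, the integral of $z^{-n}/(z-x)$ over the circle is zero. Cauchy's formula therefore gives
\[
\frac1\pi\int_{|z|=\gamma}\frac{\theta(z)}{z-x}\,dz=f(x)-\bar f_0 .
\]
Subtract the same identity at $x=1$ and exponentiate. Since $F(1)=P(Q_2=0,L=0)$ is given by (\ref{marg}), this proves (\ref{solF}).

By (\ref{rel}) and Lemma \ref{lem:roots}(ii), $G(t)=a(k(t),t)F(k(t))/b(k(t),t)$ for $|t|=1$, $t\ne1$. As $G$ is analytic in the unit disc and continuous on its closure, Cauchy's formula gives (\ref{solG}).

Finally, (\ref{fe}) gives $H^{(1)}$ on the dense set where $xy\Psi(x,y)\ne0$, and hence everywhere by continuity. Then (\ref{gf0}) gives $H^{(0)}$.
\done

This completes the proof of the main result.

\section{Performance measures}

The probability of an empty system is the value of (\ref{solF}) at $x=0$. Differentiating (\ref{solF}) gives
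\[
F'(1)=\frac{F(1)}{\pi}\int_{|z|=\gamma}\frac{\theta(z)}{(z-1)^2}\,dz ,
\]
and both mean orbit sizes can be expressed through this one number.

If $V,g\ge0$ and $\Delta V\le c-g$ for a constant $c$, then the stationary mean of $g$ is at most $c$ (apply \cite[Theorem 14.3.7]{MT} to the uniformized chain). So (\ref{drift}) shows that $E[Q_i(1-L)]<\infty$. Multiplying (\ref{cut}) by $m+1$ and summing gives $\lambda_i(E[Q_iL]+\rho)=\mu_iE[Q_i(1-L)]$. Hence $E[Q_i]<\infty$ and
\begin{equation}\label{QL}
E[Q_iL]=\frac{\mu_iE[Q_i]-\rho\lambda_i}{\lambda_i+\mu_i}.
\end{equation}
The $x$-derivative of (\ref{gf0}) at $(1,1)$ reads $\mu E[Q_1L]=\alpha E[Q_1(1-L)]-\mu_2F'(1)$. With (\ref{QL}) this yields
\[
E[Q_1]=\frac{\rho\lambda_1(\alpha+\mu)-\mu_2(\lambda_1+\mu_1)F'(1)}{\hat\mu_1-\hat\lambda_1}.
\]
For the second orbit, let $S=Q_1+Q_2$. The flow balance for the set $\{S+L\le n\}$ is $\lambda P(S+L=n)=\mu P(S=n,L=1)$, which gives $E[SL]=\rho(E[S]+\rho)$. By (\ref{QL}),
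\[
\sum_{i=1}^2\left(\frac{\mu_i}{\lambda_i+\mu_i}-\rho\right)E[Q_i]=\rho^2+\rho\sum_{i=1}^2\frac{\lambda_i}{\lambda_i+\mu_i}.
\]
The coefficients on the left are positive by (\ref{stab}), so this determines $E[Q_2]$.

\appendix
\section{Appendix}

We check that (\ref{solF}) and (\ref{solG}) are the formulas of \cite[Section 5.2]{ANY}. Nothing above depends on this check.

The formula for $H^{(0)}(x,0)$ in \cite{ANY} carries an extra factor $((1-x_0)/(x-x_0))^r$. Here $x_0$ is the positive zero of
\[
q(x)=\lambda(\lambda+\mu_1)\,x\,(\lambda_1x+\mu_1)-\mu\mu_1(\lambda x+\mu_1).
\]
Put $\eta(x)=(\lambda+\mu_1)x/(\lambda x+\mu_1)$. The exponent $r$ is defined to be $1$ if $x_0\le\gamma$ and $\eta(x_0)\le(\hat\mu_2/\hat\lambda_2)^{1/2}$, and $0$ otherwise.

\begin{lemma}
Under the assumptions of Section 5, $r=0$.
\end{lemma}

\noindent{\bf Proof.}
By (\ref{stab}), $q(1)=(\lambda+\mu_1)(\lambda(\lambda_1+\mu_1)-\mu\mu_1)<0$. So $x_0>1$, and therefore $\eta(x_0)>1$. At $y=\eta(x)$ we have $\mu_1u=(\lambda+\mu_1)v$, whence
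\[
\Psi(x,\eta(x))=\alpha(K-\mu v)=\frac{\alpha(1-x)\,q(x)}{(\lambda+\mu_1)\,x\,(\lambda x+\mu_1)} .
\]
Thus $\psi_1(x_0)+\psi_2(\eta(x_0))=0$. If $r$ were $1$, both terms would be positive by (\ref{psi}).
\done

In \cite{ANY} the kernel is $R=xy\Psi$, and the coefficients are $A=\mu_2xy(K-\mu v)$ and $B=\mu_1xy(K-\mu u)$. On the two circles of integration, the roots $h$ and $k$ used there are those of Lemma \ref{lem:roots}. Where $\Psi=0$ we have $\alpha A=-\mu xy\,a$ and $\alpha B=\mu xy\,b$, so $A/B=-a/b$. This identifies (\ref{solG}) with the formula of \cite{ANY} for $H^{(0)}(0,y)$.

Since $r=0$, the function $U$ of \cite{ANY} is $-a/b$ evaluated at $(z,h(z))$, and $J=\overline U/U=e^{2\ii\theta}$. So the index is zero and $\log J=2\ii\theta$. Formula (\ref{solF}) then reads
\[
H^{(0)}(x,0)=\left(1-\frac{\lambda}{\mu}\Big(1+\frac{\lambda_2}{\mu_2}\Big)\right)
\exp\left(\frac1{2\pi\ii}\int_{|z|=\gamma}\frac{(x-1)\log J(z)}{(z-x)(z-1)}\,dz\right),
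\]
which is the formula of \cite{ANY}.

\end{document}
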